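\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Axial symmetry of stability minimizers]{Axial symmetry of minimizers for the sharp stability constants of the Sobolev and Beckner conformal log-Sobolev inequalities}
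\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp stability constants of the Sobolev inequality and of Beckner's conformal log-Sobolev inequality are attained, by theorems of K\"onig and of Chen and Wang. We study the shape of the minimizers. There is $n_0$ such that, in every dimension $n\ge n_0$ and for every order $0\le s\le1$, each minimizer is axially symmetric after a conformal transformation. This covers the Bianchi-Egnell inequality ($s=1$) and the log-Sobolev endpoint ($s=0$), and reduces their sharp constants to variational problems in two variables. For the Gaussian log-Sobolev inequality we obtain the corresponding result in every dimension. In particular, its sharp stability constant is the same in all dimensions $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge3$, let $\mathcal S_n$ be the best constant in the Sobolev inequality, and let $\cM_{\rm Sob}$ be the set of its optimizers. Answering a question of Brezis and Lieb \cite{BL}, Bianchi and Egnell \cite{BE} showed that
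\begin{equation}\label{eq:BE}
 \norm{\nabla f}_{L^2(\R^n)}^2-\mathcal S_n\norm f_{L^{\frac{2n}{n-2}}(\R^n)}^2
 \ge c_{\rm BE}\inf_{h\in\cM_{\rm Sob}}\norm{\nabla(f-h)}_{L^2(\R^n)}^2
\end{equation}
with $c_{\rm BE}>0$. Chen, Frank and Weth \cite{CFW} treated all fractional orders. Lower bounds with the correct dependence on the dimension are due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} and to Chen, Lu and Tang \cite{CLT}, who also reached the logarithmic endpoint. The best constant in \eqref{eq:BE} is unknown in every dimension, and so are the functions that realize it.
\medskip

We work on the sphere with real-valued functions. Let $\sigma$ be the uniform probability measure on $\Sn$, and write $\norm\cdot_r$ and $\ip\cdot\cdot$ for the norms and the pairing with respect to $\sigma$. For a probability measure $\mu$ put $\Ent_\mu(F)=\int F\log F\dd\mu-\int F\dd\mu\,\log\int F\dd\mu$. Fix $0\le s\le1$ and set $p=\frac{2n}{n-2s}$. On spherical harmonics of degree $\ell$, the operators $P_s$ and $\cH$ act as multiplication by
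\[
 \frac{\Gamma(\ell+\frac n2+s)\,\Gamma(\frac n2-s)}{\Gamma(\ell+\frac n2-s)\,\Gamma(\frac n2+s)}
 \qquad\text{and}\qquad
 \frac{\Gamma'}{\Gamma}\Big(\ell+\frac n2\Big)-\frac{\Gamma'}{\Gamma}\Big(\frac n2\Big),
\]
respectively. Let $Q_s(f)=\ip f{P_sf}$, so that $Q_0(f)=\norm f_2^2$. Let $\cX_s=H^s(\Sn)$ for $s>0$, and let $\cX_0$ be the form domain of $\cH$. The deficits are
\[
 \mathcal D_s(f)=Q_s(f)-\norm f_p^2\quad(s>0),\qquad
 \mathcal D_0(f)=\ip f{\cH f}-\frac1n\Ent_\sigma(f^2).
\]
Finally, set
\[
 J_\xi(\omega)=\Big(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\Big)^n,\qquad
 \cM_s=\{cJ_\xi^{1/p}:\ c\in\R,\ |\xi|<1\}.
\]
A conformal map $\tau$ of $\Sn$ with Jacobian $J_\tau$ acts by $f\mapsto J_\tau^{1/p}f\circ\tau$. This action preserves $\mathcal D_s$, $Q_s$, $\norm\cdot_p$ and $\cM_s$. The sharp inequalities are due to Lieb \cite{Lieb} and Beckner \cite{B93,B97}, and their stability to \cite{BE,CFW,CLT}.

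\begin{theoremA}
The deficit $\mathcal D_s$ is nonnegative on $\cX_s$ and vanishes exactly on $\cM_s$. Moreover,
\[
 C_{n,s}:=\inf_{f\in\cX_s\setminus\cM_s}\frac{\mathcal D_s(f)}{\inf_{h\in\cM_s}Q_s(f-h)}>0 .
\]
\end{theoremA}

By stereographic projection, $C_{n,1}$ is the best constant in \eqref{eq:BE}. K\"onig \cite{K23,K25} showed that for $s>0$ this infimum lies below its local value and is attained. Chen and Wang \cite{CW} obtained attainment at $s=0$ by a compactness argument that is uniform as $s\to0^+$.

\begin{theoremB}
For $n\ge3$ and $0\le s\le1$, the constant $C_{n,s}$ has a minimizer.
\end{theoremB}

Both results also hold for $n=2$ and $s<1$. On the circle, Peteranderl, Wei and Wu \cite{PWW} proved that no minimizer exists when $s$ is close to $\frac12$.

There is a parallel problem for the inequality of Gross \cite{Gross}. Let $\gamma$ be the standard Gaussian measure on $\R^d$, and put
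\[
 \kappa_d^{\rm G}=\inf_f\frac{\int|\nabla f|^2\dd\gamma-\frac12\Ent_\gamma(f^2)}{\inf_{c\in\R,\,b\in\R^d}\int(f-ce^{b\cdot x})^2\dd\gamma},
\]
where $f\in H^1(\gamma)$ is not of the form $ce^{b\cdot x}$. This constant is positive by \cite{DEFFL}. Dovetta and Serra \cite{DS} proved the following, and recorded as an open question whether $\kappa_d^{\rm G}$ depends on $d$.

\begin{theoremC}
For every $d\ge1$, the constant $\kappa_d^{\rm G}$ has a minimizer in $H^1(\gamma)$.
\end{theoremC}

Theorems B and C say nothing about the shape of a minimizer, and the usual tools for proving symmetry do not apply. Rearrangement lowers the deficit, but it may also move the function closer to $\cM_s$. The Euler-Lagrange equation contains a source term of unfavorable sign, built from an unknown set of nearest optimizers. Minimizers are not even known to have one sign.
\medskip

We first show that minimizers depend on a bounded number of variables, however large the dimension.

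\begin{theorem}\label{thm:finite}
There is a universal constant $k$ with the following property. If $n\ge k$ and $0\le s\le1$, then every minimizer for $C_{n,s}$ depends only on the orthogonal projection of $\omega$ onto a subspace of $\R^{n+1}$ of dimension at most $k$.
\end{theorem}

Our main result lowers the number of variables to two.

\begin{theorem}\label{thm:main}
There is $n_0$ such that, for all $n\ge n_0$ and $0\le s\le1$, every minimizer for $C_{n,s}$ has the form
\[
 u(\omega)=U(\omega_1,\omega_2)
\]
after a conformal transformation. In particular, $C_{n,s}$ equals the infimum over functions of this form, and every optimizer of \eqref{eq:BE} outside $\cM_{\rm Sob}$ is conformally equivalent to an axially symmetric function $F(x_1,|x'|)$, where $x=(x_1,x')\in\R\times\R^{n-1}$.
\end{theorem}

In the Gaussian case no restriction on the dimension is needed. The next theorem answers the question of Dovetta and Serra for $d\ge2$.

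\begin{theorem}\label{thm:gauss}
Let $d\ge2$. After a rotation, every minimizer for $\kappa_d^{\rm G}$ has the form $e^{b\cdot x}U(x_1,x_2)$. Consequently,
\[
 \kappa_d^{\rm G}=\kappa_2^{\rm G}\qquad\text{for all }d\ge2 .
\]
\end{theorem}

We have not computed $n_0$. We also leave open whether the minimizers are radial, that is, functions of one variable, and whether $\kappa_2^{\rm G}=\kappa_1^{\rm G}$.
\medskip

The proof compares an upper and a lower bound for the energy of the derivatives of a minimizer $u$ along the conformal group. The upper bound comes from minimality and from the convexity of the largest correlation with an optimizer. For the lower bound we collect several derivatives into a vector, split this vector by a partition of unity in its \emph{direction}, and apply Theorem A to each piece. The gain is a mutual information, and the comparison shows that it cannot exceed $3.159$. If $u$ depends on too many variables, a linear change of coordinates spreads out the planes spanned by $\omega$ and $\nabla u$, and the information exceeds $3.39$. This gives Theorem \ref{thm:finite}. If $u$ still needs three variables, a degree argument produces a centered isotropic measure on $\mathbb S^2$, and the information is at least $3.16-o(1)$.

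Several ingredients have predecessors. Symmetry was derived from spectral information on a linearized operator by Pacella and Weth \cite{PW}, and conformal directions enter the second variation in the work of Frank and Lieb \cite{FL}. Partitions built from the direction of a vector of eigenfunctions come from higher-order Cheeger inequalities \cite{LOT}. The Gaussian partition underlies stochastic localization, which was applied to the log-Sobolev deficit in \cite{ELS}. Our change of coordinates is a constrained variant of the isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. On $\mathbb S^2$ we use a real version of the measurement of Hausladen and Wootters \cite{HW}, together with a polynomial comparison in the spirit of \cite{DGS}.
\medskip

Section \ref{sec:prelim} fixes the normalization and introduces partitions. Section \ref{sec:upper} bounds the stability constant from above, and Section \ref{sec:orbit} derives the information bound. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}. Section \ref{sec:design} treats measures on $\mathbb S^2$, and Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:gauss}. Three auxiliary proofs are placed in the appendices.

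\section{Preliminaries}\label{sec:prelim}
We treat all orders together. Put $\eps=p-2$, so that $0\le\eps\le\frac4{n-2}$. For $s>0$ define
\[
 \cN=\frac{P_s-1}\eps,\quad V(r)=\frac{|r|^\eps-1}\eps,\quad
 \cR(f)=\frac{\norm f_p^2-\norm f_2^2}\eps,\quad \kappa=\frac{C_{n,s}}\eps ,
\]
and for $s=0$ define
\[
 \cN=\frac n2\cH,\quad V(r)=\log|r|,\quad \cR(f)=\frac12\Ent_\sigma(f^2),\quad\kappa=\frac n2C_{n,0}.
\]
Then $\cN1=0$, $\cN\omega_j=\omega_j$, and the eigenvalues of $\cN$ tend to infinity. For $s=1$ we have $\cN=-\Delta/n$. Write $\cE(f)=\ip f{\cN f}$. For functions with values in a Hilbert space, $\cE$ is summed over the components.

Theorem A says that $\cE\ge\cR$. Since $P_sJ_\xi^{1/p}=J_\xi^{1/p'}$, the squared distance to $\cM_s$ is $Q_s(f)-m(f)$, where
\[
 m(f)=\sup_{|\xi|<1}\ip f{J_\xi^{1/p'}}^2 .
\]
The function $m$ is convex. By the definition of $\kappa$,
\begin{equation}\label{eq:A}
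 A(f)+\kappa m(f)\ge0,\qquad A(f):=(1-\kappa\eps)\cE(f)-\cR(f)-\kappa\norm f_2^2,
\end{equation}
for all $f\in\cX_s$, with equality at every minimizer.

For any probability measure $\mu$ we have
\begin{equation}\label{eq:jensen}
 \norm Z_{L^p(\mu)}^2-\norm Z_{L^2(\mu)}^2\ge\frac\eps p\Ent_\mu(Z^2).
\end{equation}
Indeed, if $\norm Z_{L^2(\mu)}=1$, Jensen's inequality for the measure $Z^2\mu$ gives $\log\int|Z|^p\dd\mu\ge\frac\eps2\Ent_\mu(Z^2)$. This leads to the following form of Theorem A.

\begin{lemma}\label{lem:entropy}
Let $\norm u_p=1$ and $\mu=|u|^p\sigma$. If $f\in\cX_s$ vanishes a.e.\ on $\{u=0\}$ and $V(u)f^2$ is integrable, then
\[
 \cE(f)-\int V(u)f^2\dd\sigma\ge\frac1p\Ent_\mu\big(f^2/u^2\big).
\]
\end{lemma}

\begin{proof}
Let $Z=f/u$. For $s>0$, the left side multiplied by $\eps$ equals $Q_s(f)-\int|u|^\eps f^2\dd\sigma$. By Theorem A this is at least $\norm Z^2_{L^p(\mu)}-\norm Z_{L^2(\mu)}^2$, and \eqref{eq:jensen} applies. For $s=0$, use $\Ent_\sigma(f^2)=\Ent_\mu(Z^2)+2\int f^2\log|u|\dd\sigma$.
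\end{proof}

The next representation, proved in Appendix \ref{app:resolvent}, reduces nonlocal energy estimates to local ones.

\begin{lemma}\label{lem:resolvent}
For $0\le s<1$ there is a positive measure $\Lambda$ on $(0,\infty)$ such that $\cN=\int(-\Delta)(t-\Delta)^{-1}\dd\Lambda(t)$.
\end{lemma}

The nonzero eigenvalues $\lambda$ of $-\Delta$ satisfy $\lambda\ge n$, so $\frac\lambda{\lambda+t}\le\frac\lambda n\frac n{n+t}$. Since $\cN\omega_j=\omega_j$, it follows that
\begin{equation}\label{eq:domination}
 \cE(f)\le\frac1n\norm{\nabla f}_2^2 .
\end{equation}

\begin{lemma}\label{lem:contraction}
Let $\mathscr C\subset L^2(\Sn;\R^M)$ be a subspace invariant under all resolvents $(t-\Delta)^{-1}$, $t>0$. Let $\cF$ map $\mathscr C$ to Hilbert space valued functions, with
\[
 \norm{\cF\Psi-\cF\Psi'}_2\le\norm{\Psi-\Psi'}_2\ \text{ on }\mathscr C,\qquad
 \norm{\nabla\cF\Psi}_2\le\norm{\nabla\Psi}_2\ \text{ on }\mathscr C\cap H^1 .
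\]
Then $\cE(\cF\Phi)\le\cE(\Phi)$ for every $\Phi\in\mathscr C$.
\end{lemma}

\begin{proof}
For $s=1$ this is the hypothesis. For $s<1$ use
\[
 \ip\Phi{(-\Delta)(t-\Delta)^{-1}\Phi}=\min_\Psi\Big(\norm{\Phi-\Psi}_2^2+\frac1t\norm{\nabla\Psi}_2^2\Big).
\]
The minimum is attained at $\Psi=t(t-\Delta)^{-1}\Phi\in\mathscr C$. Take $\cF\Psi$ as a competitor for $\cF\Phi$ and integrate against $\Lambda$.
\end{proof}

A \emph{partition} on a space $M$ is a measurable family of functions $\chi_\alpha:M\to\R$, indexed by a measure space, with $\int\chi_\alpha(x)^2\dd\alpha=1$ for every $x$. We regard it as a map $\chi$ from $M$ to the unit sphere of $L^2(\mathrm d\alpha)$. For a probability measure $\pi$ on $M$, put
\[
 I(\pi,\chi)=\int\Ent_\pi(\chi_\alpha^2)\dd\alpha .
\]
This is the mutual information between $x\sim\pi$ and a label $\alpha$ drawn with density $\chi_\alpha(x)^2$. It is additive for a tensor product of partitions under a product measure.

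Suppose that $M$ is a unit sphere and that $\chi$ is $1$-Lipschitz for the geodesic distance. Writing $\hat a=a/|a|$, we see in polar coordinates that
\begin{equation}\label{eq:cone}
 a\longmapsto|a|\,\chi(\hat a)\quad\text{is $1$-Lipschitz on Euclidean space.}
\end{equation}

The \emph{Gaussian partition} on $\R^D$ is $\Theta_\alpha(x)=e^{\alpha\cdot x-|x|^2}$, where $\mathrm d\alpha$ is the standard Gaussian measure. Since $\ip{\Theta(x)}{\Theta(x')}_{L^2(\mathrm d\alpha)}=e^{-|x-x'|^2/2}$, the map $\Theta$ is an isometric immersion. Let $f(\alpha)=\int\Theta_\alpha^2\dd\pi$. We have $\int\Theta_\alpha^2\log\Theta_\alpha^2\dd\alpha=2|x|^2$, and $\int f\log f\dd\alpha\le\log\int f^2\dd\alpha$ by Jensen's inequality. Hence, for compactly supported $\pi$,
\begin{equation}\label{eq:gaussinfo}
 I(\pi,\Theta)\ge2\int|x|^2\dd\pi-\log\iint e^{4x\cdot x'}\dd\pi(x)\dd\pi(x').
\end{equation}

\section{The strict upper bound}\label{sec:upper}
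The upper bounds in \cite{K25,DS,CW} use two optimizers that are far apart. We need a smaller value, and obtain it from two optimizers at a fixed distance. For $f\in L^2(\gamma)$ put
\[
 G_\beta(x)=e^{\beta\cdot x-|\beta|^2},\qquad m_\gamma(f)=\sup_\beta\Big(\int fG_\beta\dd\gamma\Big)^2 .
\]
The denominator in the definition of $\kappa_d^{\rm G}$ equals $\int f^2\dd\gamma-m_\gamma(f)$. The following computation is done in Appendix \ref{app:integral}.

\begin{lemma}\label{lem:test}
Let $b=\sqrt{\log3}$ and $v(x)=\cosh(bx_1)$. Then
\[
 \int|\nabla v|^2\dd\gamma-\frac12\Ent_\gamma(v^2)<1.1344,\qquad\int v^2\dd\gamma-m_\gamma(v)>1.96 .
\]
In particular, $\kappa_d^{\rm G}<0.579$ for every $d$.
\end{lemma}

\begin{proposition}\label{prop:upper}
There is $n_1\ge7$ such that, for all $n\ge n_1$ and $0\le s\le1$,
\begin{equation}\label{eq:threshold}
 \kappa\eps<1\qquad\text{and}\qquad\frac{p(1+\kappa)}{1-\kappa\eps}<3.159 .
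\end{equation}
\end{proposition}

\begin{proof}
Let $n\to\infty$ with $s=s_n\in[0,1]$ arbitrary. It suffices to show that $\limsup\kappa<0.579$. Put $v_n(\omega)=v(\sqrt n\,\omega)$. By \eqref{eq:jensen} and \eqref{eq:domination},
\[
 \kappa\le\frac{\frac1n\norm{\nabla v_n}_2^2-\frac1p\Ent_\sigma(v_n^2)}{\norm{v_n}_2^2-m(v_n)}
\]
whenever the denominator is positive. The vector $\sqrt n(\omega_1,\omega_2)$ converges in law to a standard Gaussian vector and has uniformly bounded exponential moments. So all terms except $m(v_n)$ converge to their Gaussian counterparts. By Lemma \ref{lem:test} it remains to prove $\limsup m(v_n)\le m_\gamma(v)$.

Choose $\xi_n$ almost maximizing. By symmetry we may take it in the first coordinate plane, and we pass to a subsequence. If $\sqrt n\,\xi_n/2\to\beta$, then $J_{\xi_n}^{1/p'}$, as a function of $\sqrt n(\omega_1,\omega_2)$, converges locally uniformly to $G_\beta$. Its $L^{p'}$ norm is one, so $\ip{v_n}{J_{\xi_n}^{1/p'}}\to\int vG_\beta\dd\gamma$.

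Otherwise $n|\xi_n|^2\to\infty$. The cap $S=\{J_{\xi_n}\ge1\}$ lies in $\{\xi_n\cdot\omega\ge|\xi_n|^2/2\}$, so $\sigma(S)\le4/(n|\xi_n|^2)\to0$. Since $J_{\xi_n}$ is the Jacobian of a conformal involution, $\int_{S^c}J_{\xi_n}\dd\sigma\le\sigma(S)$. H\"older's inequality gives
\[
 \ip{v_n}{J_{\xi_n}^{1/p'}}\le\norm{v_n\mathbf 1_S}_p+\norm{v_n}_p\,\sigma(S)^{1/p'}\longrightarrow0 . \qedhere
\]
\end{proof}

\section{Conformal derivatives and the information bound}\label{sec:orbit}
From now on $n\ge n_1$, and $u$ is a minimizer for $C_{n,s}$ with $\norm u_p=1$. The functional $A$ is Gateaux differentiable at $u$, and
\begin{equation}\label{eq:derivative}
 \tfrac12A'(u)\varphi=(1-\kappa\eps)\ip\varphi{\cN u}-\ip\varphi{uV(u)+\kappa u},\qquad\varphi\in\cX_s .
\end{equation}
For $s=0$ this follows by dominated convergence, since $f^2\log(2+|f|)$ is integrable for $f\in\cX_0$. We prove the next lemma in Appendix \ref{app:bounded}.

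\begin{lemma}\label{lem:bounded}
Every minimizer is bounded.
\end{lemma}

Let $\mathfrak g=\mathfrak{so}(n+1,1)$ be the Lie algebra of the conformal group. For $X\in\mathfrak g$, let $u_t$ be the image of $u$ under $e^{tX}$, and let $Xu=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}u_t$ in the sense of distributions. Write $\mathfrak gu=\{Xu:X\in\mathfrak g\}$, and use the convention $|u|^0=1$.

\begin{proposition}\label{prop:orbit}
We have $u\in H^1(\Sn)$. Every $\phi\in\mathfrak gu$ belongs to $\cX_s$ and vanishes a.e.\ on $\{u=0\}$. Moreover, $V(u)\phi^2$ is integrable and
\begin{equation}\label{eq:orbit}
 \cE(\phi)-\int V(u)\phi^2\dd\sigma\le\frac{1+\kappa}{1-\kappa\eps}\int|u|^\eps\phi^2\dd\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Each $u_t$ is a normalized minimizer. Differentiating \eqref{eq:A} along the segment from $u$ to $u_t$ and using the convexity of $m$, we get
\[
 A'(u)(u_t-u)+\kappa\big(m(u_t)-m(u)\big)\ge0 .
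\]
Adding the same inequality with $u$ and $u_t$ exchanged gives $(A'(u_t)-A'(u))(u_t-u)\le0$.

The derivative of $rV(r)$ is $(1+\eps)V(r)+1$, which increases with $|r|$. Hence $\phi_t=(u_t-u)/t$ satisfies
\begin{equation}\label{eq:quotients}
 (1-\kappa\eps)\cE(\phi_t)\le\int\Big[(1+\eps)V\big(\max\{|u|,|u_t|\}\big)+1+\kappa\Big]\phi_t^2\dd\sigma .
\end{equation}
By Lemma \ref{lem:bounded} the bracket is bounded above, uniformly for $|t|\le1$. Thus $\cE(\phi_t)\le C\norm{\phi_t}_2^2$. The eigenvalues of $\cN$ tend to infinity, so at least half of $\norm{\phi_t}_2^2$ is carried by a fixed finite set of spherical harmonics. The corresponding coefficients stay bounded, because $\phi_t\to Xu$ in distributions. It follows that $\phi_t$ is bounded in $\cX_s$ and converges to $\phi=Xu$ in $L^2$.

Taking rotations for $X$ shows that $u\in H^1$. Therefore $\nabla u$, and with it every $\phi\in\mathfrak gu$, vanishes a.e.\ on $\{u=0\}$. Fatou's lemma in \eqref{eq:quotients} gives the integrability of $V(u)\phi^2$ and
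\[
 (1-\kappa\eps)\cE(\phi)\le\int\big[(1+\eps)V(u)+1+\kappa\big]\phi^2\dd\sigma .
\]
Since $1+\eps V(u)=|u|^\eps$, this is \eqref{eq:orbit}.
\end{proof}

Combining this estimate with Lemma \ref{lem:entropy} gives the inequality on which both reductions rest.

\begin{proposition}\label{prop:master}
Let $\Phi\ne0$ be a vector-valued function with components in $\mathfrak gu$, and let $\pi$ be the probability measure proportional to $|u|^\eps|\Phi|^2\sigma$. If $\chi$ is a partition on $\{\Phi\ne0\}$ with $\cE(|\Phi|\chi)\le\cE(\Phi)$, then
\[
 I(\pi,\chi)\le\frac{p(1+\kappa)}{1-\kappa\eps}<3.159 .
\]
\end{proposition}

\begin{proof}
Normalize $\int|u|^\eps|\Phi|^2\dd\sigma=1$. Put $\mu=|u|^p\sigma$ and $Z=|\Phi|/|u|$, so that $\pi=Z^2\mu$. Lemma \ref{lem:entropy}, applied to the components of $\Phi$, shows that $\Ent_\mu(Z^2)<\infty$. For each $\alpha$,
\[
 \Ent_\mu(Z^2\chi_\alpha^2)=\Ent_\pi(\chi_\alpha^2)+\int\chi_\alpha^2Z^2\log Z^2\dd\mu .
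\]
Apply Lemma \ref{lem:entropy} to $|\Phi|\chi_\alpha$ and integrate in $\alpha$. The result is
\[
 \cE(\Phi)-\int V(u)|\Phi|^2\dd\sigma\ge\frac1p\big(I(\pi,\chi)+\Ent_\mu(Z^2)\big)\ge\frac1pI(\pi,\chi).
\]
Now sum \eqref{eq:orbit} over the components of $\Phi$ and use \eqref{eq:threshold}.
\end{proof}

\section{Reduction to boundedly many variables}\label{sec:finite}
Fix $\theta=10^{-8}$ and $k_1=2/\theta$. We prove Theorem \ref{thm:finite} with $k=\max\{n_1,k_1+9\}$. Let $n\ge k$, and suppose for contradiction that
\begin{equation}\label{eq:nosym}
 u\text{ is not invariant under $SO(Y)$ for any }Y\subset\R^{n+1}\text{ of codimension }k_1 .
\end{equation}

For a symmetric matrix $0<G\le\mathrm{Id}$ with square root $g$, consider the bivector field
\[
 \Phi_G=g\omega\wedge g\nabla u .
\]
In an orthonormal eigenbasis, with eigenvalues $G_1\le\dots\le G_{n+1}$, its components are $\sqrt{G_iG_j}\,(\omega_i\partial_ju-\omega_j\partial_iu)$ for $i<j$. These are rotational derivatives of $u$, so they lie in $\mathfrak gu$. Put $e=g\omega/|g\omega|$ and write $\Phi_G=e\wedge a$ with $a\perp e$. Let $\pi_G$ be the probability measure proportional to $|u|^\eps|\Phi_G|^2\sigma$.

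\begin{lemma}\label{lem:scaling}
Under \eqref{eq:nosym}, there is $0<G\le\mathrm{Id}$ such that
\[
 \operatorname{rank}(\mathrm{Id}-G)\le k_1,\qquad
 \mathsf C:=\int(e\otimes e+\hat a\otimes\hat a)\dd\pi_G\le\theta\,\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
We minimize
\[
 F(G)=\log\int|u|^\eps|\Phi_G|^2\dd\sigma-\theta\log\det G
\]
over $0<G\le\mathrm{Id}$. By \eqref{eq:nosym} and the compactness of the orthogonal group, there is $c>0$ such that, in every orthonormal basis,
\[
 \sum_{k_1<i<j}\int|u|^\eps(\omega_i\partial_ju-\omega_j\partial_iu)^2\dd\sigma\ge c .
\]
Here we used that $\nabla u=0$ a.e.\ on $\{u=0\}$. Since $\theta k_1=2$, we obtain
\[
 F(G)\ge\log c+2\log G_{k_1+1}-\theta\sum_{i=1}^{k_1+1}\log G_i\ge\log c-\theta\log G_1 .
\]
So the minimum is attained at some $G>0$.

For a symmetric matrix $S$ put $G_t=g(\mathrm{Id}+tS)g$. Then $|\Phi_{G_t}|^2$ is the Gram determinant of $g\omega$ and $g\nabla u$ for the form $\mathrm{Id}+tS$. Hence
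\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F(G_t)=\tr\big(S(\mathsf C-\theta\,\mathrm{Id})\big).
\]
Every $S\le0$ is admissible for small $t>0$, which gives $\mathsf C\le\theta\,\mathrm{Id}$. The orthogonal projection $S$ onto the range of $\mathrm{Id}-G$ is also admissible. It gives $\theta\operatorname{rank}(\mathrm{Id}-G)\le\tr(S\mathsf C)\le\tr\mathsf C=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $G$ from Lemma \ref{lem:scaling} and let
\[
 \mathscr C=\{g\omega\wedge g\nabla f:\ f\in H^1(\Sn)\}.
\]
The resolvents of $\Delta$ commute with rotations, so they preserve $\mathscr C$. Each $\Psi\in\mathscr C$ can be written uniquely as $e\wedge a$ with $a\perp e$, where $e$ is the smooth unit field above. Define
\[
 \cF\Psi=\Theta\big(\tfrac{\sqrt3}2e\big)\otimes|a|\,\Theta(\hat a).
\]
By \eqref{eq:cone}, $|\cF\Psi-\cF\Psi'|\le|a-a'|=|\Psi-\Psi'|$ pointwise. Now let $\Psi\in H^1$. Since $\Theta$ has unit norm and is an isometric immersion,
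\[
 |\nabla\cF\Psi|^2\le|\nabla a|^2+\tfrac34|a|^2|\nabla e|^2 .
\]
On the other hand, for every tangential derivative $\partial$ we have $e\cdot\partial e=0$ and $e\cdot\partial a=-a\cdot\partial e$. Expanding $|\partial e\wedge a+e\wedge\partial a|^2$ and summing over an orthonormal frame gives
\[
 |\nabla\Psi|^2=|\nabla a|^2+|a|^2|\nabla e|^2-2|a\cdot\nabla e|^2 .
\]
The differential of $e$ is the restriction of $|g\omega|^{-1}(\mathrm{Id}-e\otimes e)g$ to $\omega^\perp$. Its operator norm is at most $|g\omega|^{-1}$. It acts as multiplication by $|g\omega|^{-1}$ on $\ker(\mathrm{Id}-G)\cap\omega^\perp\cap e^\perp$, which has dimension at least $n-1-k_1\ge8$. Therefore $2|a\cdot\nabla e|^2\le\frac14|a|^2|\nabla e|^2$, and $|\nabla\cF\Psi|\le|\nabla\Psi|$.

By Lemma \ref{lem:contraction}, Proposition \ref{prop:master} applies to $\Phi_G$ and the partition $\chi=\Theta(x(\cdot))$, where
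\[
 x=\big(\tfrac{\sqrt3}2e,\hat a\big)\in\R^{2n+2},\qquad|x|^2=\tfrac74 .
\]
Let $x$ and $x'$ be independent samples under $\pi_G$. Lemma \ref{lem:scaling} gives $\E(e\cdot e')^2\le\theta$ and $\E(\hat a\cdot\hat a')^2\le\theta$, so $\E|x\cdot x'|\le\frac74\sqrt\theta$. By convexity, $e^{4y}\le1+\frac47e^7|y|$ for $|y|\le\frac74$. Now \eqref{eq:gaussinfo} yields
\[
 I(\pi_G,\chi)\ge\frac72-\log\big(1+e^7\sqrt\theta\big)>3.39 .
\]
This contradicts Proposition \ref{prop:master}. So $u$ is invariant under $SO(Y)$ for some $Y$ of codimension $k_1$, and it depends only on the projection of $\omega$ onto $Y^\perp$.
\end{proof}

\section{An information inequality on $\mathbb S^2$}\label{sec:design}
The passage to two variables needs a more accurate partition. We first explain how a centered isotropic measure on $\mathbb S^2$ arises.

\begin{lemma}\label{lem:centering}
Let $\lambda$ be a measure and let $\mathcal V\subset L^2(\lambda)$ be a subspace of dimension at least four. There is an orthonormal triple $\psi=(\psi_1,\psi_2,\psi_3)$ in $\mathcal V$ with $\int|\psi|\psi\dd\lambda=0$. The law $\pi$ of $\hat\psi$ under $\frac13|\psi|^2\lambda$ satisfies
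\begin{equation}\label{eq:design}
 \int x\dd\pi=0,\qquad\int x\otimes x\dd\pi=\tfrac13\,\mathrm{Id}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ be an orthonormal quadruple in $\mathcal V$. For $z\in\mathbb S^3$ put $\Psi_z=\Psi-(z\cdot\Psi)z$. The map $z\mapsto\int|\Psi_z|\Psi_z\dd\lambda$ is continuous, even, and orthogonal to $z$. Suppose that it has no zero. Its normalization is then an even map of $\mathbb S^3$ to itself, so it has even degree. Being orthogonal to $z$, it is also homotopic to the identity, which is impossible. At a zero $z$, let $\psi$ consist of the coordinates of $\Psi_z$ in an orthonormal basis of $z^\perp$.
\end{proof}

\begin{proposition}\label{prop:design}
For every probability measure $\pi$ on $\mathbb S^2$ satisfying \eqref{eq:design}, there is a bounded $1$-Lipschitz partition $\chi$, indexed by a finite measure space, with
\[
 I(\pi,\chi)\ge1.16 .
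\]
\end{proposition}

\begin{proof}
We mix two partitions. The first works well when $\pi$ is spread out, and the second when $\pi$ is close to the vertices of a regular tetrahedron.

For $\alpha,x\in\mathbb S^2$ put $t=\alpha\cdot x$ and $w=\frac12(1+3t)\in[-1,2]$. For each fixed $\alpha$, \eqref{eq:design} gives
\begin{equation}\label{eq:moments}
 \int t\dd\pi=0,\quad\int t^2\dd\pi=\frac13,\quad\int w\dd\pi=\frac12,\quad\int w^2\dd\pi=1 .
\end{equation}
Let $\E$ denote the average over independent $\alpha$ and $x$, both with law $\pi$. The function
\[
 \frac{r\log r-r+1}{(r-1)^2}=\int_0^1\frac{1-\tau}{1+\tau(r-1)}\dd\tau
\]
is decreasing. Evaluating it at $r=\frac15$ and $r=2$, we find
\begin{align}
 r\log r&\le r-1+\tfrac34(r-1)^2&&\text{for }r\ge\tfrac15,\label{eq:above}\\
 r\log r&\ge r-1+0.386\,(r-1)^2&&\text{for }0\le r\le2.\label{eq:below}
\end{align}

\emph{The first partition.} Let $\mathrm d\alpha$ be the uniform probability measure on $\mathbb S^2$, and put
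\[
 \chi^{(1)}_\alpha(x)=c_0^{-1/2}\big(t+\tfrac12\big)^3,\qquad c_0=\frac12\int_{-1}^1\big(t+\tfrac12\big)^6\dd t=\frac{547}{448}.
\]
By rotation invariance, for every unit tangent direction,
\begin{equation}\label{eq:cost1}
 \int|\partial\chi^{(1)}_\alpha|^2\dd\alpha=\frac9{4c_0}\int_{-1}^1\big(t+\tfrac12\big)^4(1-t^2)\dd t=\frac{3012}{2735}<1.102 .
\end{equation}
Let $f(\alpha)=\int(\chi_\alpha^{(1)})^2\dd\pi$. Then $I(\pi,\chi^{(1)})=E_0-\int f\log f\dd\alpha$, where
\[
 E_0=\int(\chi_\alpha^{(1)})^2\log(\chi_\alpha^{(1)})^2\dd\alpha
 =\frac{6\,(2187\log\frac32-\log2)}{2188}-\frac67-\log c_0>1.3729 .
\]

The function $(t+\frac12)_+^6$ has a nonnegative third derivative. On $[-1,1]$ it therefore lies above its quadratic Hermite interpolant with nodes $-1,\frac13,\frac13$. By \eqref{eq:moments}, a quadratic polynomial in $t$ has the same mean under $\pi$ as under $\frac14\delta_{-1}+\frac34\delta_{1/3}$. Hence $f\ge\frac3{4c_0}(\frac56)^6>\frac15$, and \eqref{eq:above} gives $\int f\log f\dd\alpha\le\frac34\int(f-1)^2\dd\alpha$.

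Expand $(t+\frac12)^6=\sum a_\ell L_\ell(t)$ in Legendre polynomials. We have $a_0=c_0$ and
\[
 a_3=\frac73,\qquad a_4=\frac{90}{77},\qquad a_5=\frac8{21},\qquad a_6=\frac{16}{231}.
\]
Put $z_\ell=\E L_\ell(t)$. The addition theorem gives $0\le z_\ell\le1$, and \eqref{eq:moments} gives $z_1=z_2=0$. By the Funk-Hecke formula,
\[
 \frac34\int(f-1)^2\dd\alpha=\frac34\sum_{\ell=3}^6\frac{a_\ell^2\,z_\ell}{(2\ell+1)c_0^2}\le0.405\,z_3+0.081\,z_4+0.0069 .
\]
In terms of $w$,
\[
 L_3=\frac{20w^3-30w^2-12w+11}{27},\qquad L_4=\frac{70w^4-140w^3-30w^2+100w+1}{81}.
\]
Thus $27z_3=20\,\E w^3-25$ and $81z_4=70\,\E w^4-140\,\E w^3+21$. We conclude that
\begin{equation}\label{eq:I1}
 I(\pi,\chi^{(1)})\ge1.72-0.16\,\E w^3-0.07\,\E w^4 .
\end{equation}

\emph{The second partition.} Let $\alpha$ have law $\pi$, and let $\chi^{(2)}$ consist of the positive and negative parts $w_+$ and $w_-$, indexed by $(\alpha,\pm)$. By \eqref{eq:design} this is a partition, and its squared Lipschitz constant is at most $\frac94\cdot\frac13=\frac34$.

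Fix $\alpha$ and put $\vartheta=\int w_-^2\dd\pi$. We have $\int(1-w)^2\dd\pi=1$ and $w_-\le\frac12|1-w|$, so $\vartheta\le\frac14$. By concavity, $-(1-\vartheta)\log(1-\vartheta)\ge3\log\frac43\cdot\vartheta\ge0.86\,\vartheta$. Together with \eqref{eq:below} this gives
\[
 \Ent_\pi(w_+^2)\ge\int\big(0.772\,w_+^3+0.456\,w_+^2-1.228\,w_++0.86\,w_-^2\big)\dd\pi .
\]
Next, $\Ent_\pi(F)\ge\int F\log F_0\dd\pi$ for every probability density $F_0$ with respect to $\pi$. Take $F_0=(1-w)^2$ and use $\log(1+r)\ge r\log2$ on $[0,1]$. Then
\[
 \Ent_\pi(w_-^2)\ge1.38\int w_-^3\dd\pi .
\]
Adding the two bounds and integrating in $\alpha$, we obtain
\begin{equation}\label{eq:I2}
 I(\pi,\chi^{(2)})\ge\E\big(0.772\,w_+^3+0.456\,w_+^2-1.228\,w_++0.86\,w_-^2+1.38\,w_-^3\big).
\end{equation}

\emph{The mixture.} Let $\chi=\sqrt{0.7}\,\chi^{(1)}\oplus\sqrt{0.3}\,\chi^{(2)}$. By \eqref{eq:cost1} its squared Lipschitz constant is at most $0.7\cdot1.102+0.3\cdot0.75<1$. Entropy is homogeneous of degree one, so \eqref{eq:I1} and \eqref{eq:I2} give
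\[
 I(\pi,\chi)\ge1.204+10^{-3}\,\E B(w),
\]
where
\[
 B(w)=\begin{cases}-49w^4+119.6w^3+136.8w^2-368.4w,&w\ge0,\\-49w^4-526w^3+258w^2,&w\le0.\end{cases}
\]
We claim that $B(w)\ge B_0(w):=134w^2-251w-52$ on $[-1,2]$. For $0\le w\le2$,
\begin{align*}
 B(w)-B_0(w)={}&49(2-w)(1+w)(w-0.72)^2+0.04w^3\\
 &+\big(0.7616w^2-1.6816w+1.1968\big),
\end{align*}
and the last quadratic has negative discriminant. For $w=-r$ with $0\le r\le1$,
\[
 27\big(B(w)-B_0(w)\big)=(3r-1)^2(1375+1480r-147r^2)+29-7r>0 .
\]
This proves the claim. By \eqref{eq:moments}, $\E B_0(w)=-43.5$. Hence $I(\pi,\chi)\ge1.1605$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gauss}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge n_0:=k+10^4$. Among all conformal images of $u$, choose one that is invariant under $SO(Y)$ for a subspace $Y\subset\R^{n+1}$ of the largest possible dimension $q$. Call it $u$ again. By Theorem \ref{thm:finite}, $q>10^4$. We must show that $q\ge n-1$, so suppose that $q\le n-2$.

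Write $\omega=(z,y)\in E\oplus Y$ and $u=U(z)$. Identify $\mathfrak g$ with the bivectors of Minkowski space $\R^{n+1,1}$. The orthogonal complement of $Y$ in this space is $E\oplus\R$, of dimension $n+2-q\ge4$. For $e\in Y$ and $f=(f',f_0)\in E\oplus\R$, the generator $e\wedge f$ is the sum of a rotation and a boost. With suitable sign conventions,
\begin{equation}\label{eq:modes}
 (e\wedge f)u=(e\cdot\hat y)\,\psi_f,\qquad
 \psi_f=|y|\Big(f'\cdot\nabla U+f_0\Big(z\cdot\nabla U+\frac npU\Big)\Big).
\end{equation}
The function $\psi_f$ is invariant under $SO(Y)$ and vanishes a.e.\ on $\{u=0\}$.

We claim that $\psi_f\ne0$ for $f\ne0$. Otherwise $(e\wedge f)u=0$ for all $e\in Y$. If $f$ is spacelike, then $u$ is invariant under the rotations of the spacelike subspace $Y\oplus\R f$. A Lorentz transformation carries this subspace into $\R^{n+1}$, contrary to the maximality of $q$. If $f$ is timelike or null, then in a suitable stereographic chart $e\wedge f$ generates dilations or translations. Neither group preserves a nonzero integrable density, so neither preserves $|u|^p\sigma$. The claim follows.

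The functions $\psi_f$ thus form a subspace of $L^2(|u|^\eps\sigma)$ of dimension at least four. Lemma \ref{lem:centering} provides a triple $\psi$ in this subspace and a measure $\pi_0$ on $\mathbb S^2$ satisfying \eqref{eq:design}. Let $\chi$ be the partition that Proposition \ref{prop:design} assigns to $\pi_0$. By \eqref{eq:modes}, the components of $\Phi=\hat y\otimes\psi$ lie in $\mathfrak gu$.

Let $\mathscr C$ be the space of all $\hat y\otimes\varphi$, where $\varphi\in L^2(\Sn;\R^3)$ is invariant under $SO(Y)$. These are exactly the $SO(Y)$-equivariant maps into $Y\otimes\R^3$, so the resolvents of $\Delta$ preserve $\mathscr C$. Define
\[
 \cF(\hat y\otimes\varphi)=\Theta(\hat y)\otimes|\varphi|\,\chi(\hat\varphi).
\]
By \eqref{eq:cone}, $\cF$ is a contraction in $L^2$. Away from $\{y=0\}$ we also have
\[
 |\nabla\cF(\hat y\otimes\varphi)|^2\le|\varphi|^2|\nabla\hat y|^2+|\nabla\varphi|^2=|\nabla(\hat y\otimes\varphi)|^2 .
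\]
The set $\{y=0\}$ has codimension $q\ge2$ and is removable for $H^1$. So Lemma \ref{lem:contraction} applies, and Proposition \ref{prop:master} holds for the partition $\Theta(\hat y)\otimes\chi(\hat\psi)$.

The measure $\pi\propto|u|^\eps|\psi|^2\sigma$ is invariant under $SO(Y)$. Under $\pi$, the vector $\hat y$ is therefore uniform on $\mathbb S^{q-1}$ and independent of $\hat\psi$. For independent uniform vectors $\hat y,\hat y'$ we have $\E e^{4\hat y\cdot\hat y'}\le e^{8/q}$. Additivity, \eqref{eq:gaussinfo} and Proposition \ref{prop:design} give
\[
 I\big(\pi,\Theta(\hat y)\otimes\chi(\hat\psi)\big)\ge2-\frac8q+1.16>3.159 .
\]
This contradicts Proposition \ref{prop:master}.

Hence $q\ge n-1$, and after a rotation $u=U(\omega_1,\omega_2)$. Stereographic projection from a point of the circle $\omega_1^2+\omega_2^2=1$ gives the Euclidean statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
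In this proof all integrals and pairings are taken with respect to $\gamma$, and $\kappa=\kappa_d^{\rm G}$. Let $u$ be a minimizer with $\int u^2=1$, and put $L=-\Delta+x\cdot\nabla$.

The correlation $\ip u{G_b}$ tends to zero as $|b|\to\infty$, so the set of maximizers of $\ip u{G_b}^2$ is compact. The rule for differentiating a maximum \cite{Clarke} gives a probability measure $\nu$ on this set such that
\begin{equation}\label{eq:ELgauss}
 Lu=u\log|u|+\kappa u-\kappa W,\qquad W=\int\ip u{G_b}\,G_b\dd\nu(b).
\end{equation}
By elliptic regularity, $u\in C^1\cap H^2_{\rm loc}$.

Let $D=\beta+\partial_e$ with $\beta\in\R$ and $e\in\R^d$, and put $\phi=Du\in L^2(\gamma)$. At a maximizer $b$, the condition $\nabla_b\ip u{G_b}=0$ reads $\ip{\partial_eu}{G_b}=(b\cdot e)\ip u{G_b}$. Since $DG_b=(\beta+b\cdot e)G_b$, we get
\begin{equation}\label{eq:sign}
 \ip\phi{DW}=m_\gamma(u)\int(\beta+b\cdot e)^2\dd\nu(b)\ge0 .
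\end{equation}

Put $u_t=e^{\beta t}u(\cdot+te)$ and $W_t=e^{\beta t}W(\cdot+te)$. By \eqref{eq:ELgauss},
\[
 Lu_t+tDu_t=u_t\log|u_t|+\kappa u_t-\kappa W_t .
\]
Subtract \eqref{eq:ELgauss} and test with $\zeta^2(u_t-u)/t^2$, where $\zeta\in C_c^\infty(\R^d)$. Estimate the logarithmic term as in \eqref{eq:quotients} and let $t\to0$. The term $\int\zeta^2\phi^2$ appears on both sides and cancels, leaving
\begin{equation}\label{eq:gaussorbit}
 \int|\nabla(\zeta\phi)|^2-\int\zeta^2\phi^2\log|u|\le\kappa\int\zeta^2\phi^2+\int|\nabla\zeta|^2\phi^2-\kappa\int\zeta^2\phi\,DW .
\end{equation}

Suppose that $\mathcal V=\operatorname{span}\{u,\partial_1u,\dots,\partial_du\}$ has dimension at least four. Take $\psi$, $\pi$ and $\chi$ from Lemma \ref{lem:centering} and Proposition \ref{prop:design}. Let $\zeta\ge0$, and let $\pi_\zeta$ be the law of $\hat\psi$ under the normalized measure $\zeta^2|\psi|^2\gamma$. Apply the Gaussian log-Sobolev inequality to $\zeta|\psi|\chi_\alpha(\hat\psi)$ and integrate in $\alpha$. By \eqref{eq:cone} and the computation in Lemma \ref{lem:entropy} and Proposition \ref{prop:master},
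\[
 \frac12I(\pi_\zeta,\chi)\int\zeta^2|\psi|^2\le\int|\nabla(\zeta\psi)|^2-\int\zeta^2|\psi|^2\log|u| .
\]
Bound the right side by \eqref{eq:gaussorbit}. Then let $\zeta$ increase to $1$ with $\norm{\nabla\zeta}_\infty\to0$. Since $\chi$ is bounded, $I(\pi_\zeta,\chi)\to I(\pi,\chi)$. Using \eqref{eq:sign}, we arrive at $1.16\le2\kappa$, which contradicts Lemma \ref{lem:test}.

Thus $\dim\mathcal V\le3$, and the kernel of $(\beta,e)\mapsto\beta u+\partial_eu$ has dimension at least $d-2$. Its projection to the $e$-component is injective. Hence there are a subspace $Y$ of codimension two and $b\in Y$ such that $\partial_eu=(b\cdot e)u$ for all $e\in Y$. After a rotation, $u=G_b\,U(x_1,x_2)$.

For a product of this form, the deficit, the $L^2$ norm and $m_\gamma$ equal those of $U$ on $\R^2$. So $\kappa_d^{\rm G}\ge\kappa_2^{\rm G}$, by Theorem C. The reverse inequality follows by extending functions on $\R^2$ trivially.
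\end{proof}

\appendix

\section{The resolvent representation}\label{app:resolvent}
\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
Put $z_0=(n-1)^2/4$. If $\lambda=\ell(\ell+n-1)$, then $\sqrt{\lambda+z_0}+\frac12=\ell+\frac n2$. So the eigenvalue of $\cN$ is a positive constant times $\varphi(\lambda+z_0)-\varphi(z_0)$, where
\[
 \varphi(z)=\frac{\Gamma(\sqrt z+\frac12+s)}{\Gamma(\sqrt z+\frac12-s)}\quad(0<s<1),\qquad
 \varphi(z)=\frac{\Gamma'}\Gamma\Big(\sqrt z+\frac12\Big)\quad(s=0).
\]
This function is holomorphic off $(-\infty,0]$, continuous up to both sides of the cut, and $O(|z|^a)$ at infinity for some $a<1$. For $r>0$, the reflection formula shows that $\operatorname{Im}\varphi(-r^2+i0)$ equals
\[
 \frac{\pi\sin(\pi s)\sinh(\pi r)}{|\cos\pi(s+ir)|^2\,|\Gamma(\frac12-s+ir)|^2}
 \qquad\text{or}\qquad\frac\pi2\tanh(\pi r),
\]
respectively. Both are positive. Cauchy's formula for $(\varphi(z)-\varphi(z_0))/(z-z_0)$ now gives
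\[
 \varphi(\lambda+z_0)-\varphi(z_0)=\frac1\pi\int_{z_0}^\infty\frac\lambda{\lambda+t}\,\operatorname{Im}\varphi(z_0-t+i0)\,\frac{\mathrm dt}t . \qedhere
\]
\end{proof}

\section{Boundedness of minimizers}\label{app:bounded}
\begin{proof}[Proof of Lemma \ref{lem:bounded}]
Constants in this proof may depend on $n$, $s$ and $u$. We have $m(u)>0$, and $\ip u{J_\xi^{1/p'}}\to0$ as $|\xi|\to1$; see \cite[Sections 2 and 5]{CW}. For small $t$, the supremum defining $m(u+t\varphi)$ may therefore be restricted to a fixed compact set of parameters. On this set $J_\xi$ is uniformly bounded, so
\[
 m(u+t\varphi)\le m(u)+C|t|\norm\varphi_1+O(t^2).
\]
By \eqref{eq:A} this implies $|A'(u)\varphi|\le C\norm\varphi_1$. In view of \eqref{eq:derivative},
\begin{equation}\label{eq:EL}
 (1-\kappa\eps)\cN u=uV(u)+\kappa u+R,\qquad R\in L^\infty .
\end{equation}
For $s>0$ this reads $(1-\kappa\eps)P_su=|u|^{p-2}u+\eps R$. Solutions in $H^s$ of such an equation are bounded. This is \cite[Lemma D.1]{CW} for $0<s<\min\{1,\frac n6\}$, and it follows from the Brezis-Kato theorem \cite{BK} for $s=1$.

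Let $s=0$. We use the kernel representation of $\cH$ (see \cite{B97}):
\[
 \ip f{\cN g}=\frac{c_n}2\iint\frac{(f(\omega)-f(\eta))(g(\omega)-g(\eta))}{|\omega-\eta|^n}\dd\sigma(\omega)\dd\sigma(\eta),\qquad c_n=\frac{n|\Sn|}{2|\mathbb S^{n-1}|}.
\]
As $r\to0$, uniformly in $\omega$,
\[
 c_n\int_{|\omega-\eta|>r}\frac{\mathrm d\sigma(\eta)}{|\omega-\eta|^n}=\frac n2\log\frac1r+O(1),\qquad
 \int_{|\omega-\eta|>r}\frac{|u(\eta)|\dd\sigma(\eta)}{|\omega-\eta|^n}=o(r^{-n/2}).
\]
The second estimate follows from the Cauchy-Schwarz inequality after splitting $u$ into a bounded part and a part that is small in $L^2$.

Fix $K>0$, let $M$ be large, and put $\varphi=(u-M)_+$. Define $r$ by $r^{-n/2}=e^KM$. Keeping only $|\omega-\eta|>r$ and using $(M-u)_+\ge M-|u|$, we find
\begin{align*}
 \ip\varphi{\cN\min\{u,M\}}&=c_n\iint\frac{\varphi(\omega)\,(M-u(\eta))_+}{|\omega-\eta|^n}\dd\sigma(\omega)\dd\sigma(\eta)\\
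 &\ge M(\log M+K-C)\int\varphi\dd\sigma .
\end{align*}
Here $C$ does not depend on $K$, provided that $M$ is large in terms of $K$. For such $M$ we may also assume $\norm\varphi_2\le e^{-K}$, and Theorem A gives
\[
 \cE(\varphi)\ge\int\varphi^2\log\varphi\dd\sigma+K\int\varphi^2\dd\sigma .
\]
On $\{\varphi>0\}$ we have $u=\varphi+M$ and $u\log u\le\varphi\log\varphi+M\log M+u\log2$. Testing \eqref{eq:EL} with $\varphi$ therefore yields
\[
 (K-C')\int\varphi\,(\varphi+M)\dd\sigma\le0,
\]
with $C'$ independent of $K$. Taking $K>C'$ gives $\varphi=0$. The same argument applies to $-u$.
\end{proof}

\section{The Gaussian test function}\label{app:integral}
\begin{proof}[Proof of Lemma \ref{lem:test}]
Write $\E$ for integration against $\gamma$. Since $e^{2b^2}=9$, we have $\E v^2=5$ and $\E|\nabla v|^2=4\log3$. Next,
\[
 (\E vG_\beta)^2=3e^{-|\beta|^2}\cosh^2(b\beta_1).
\]
The equation $\beta_1=b\tanh(b\beta_1)$ has the unique positive solution $b/2$, and the maximum is attained at $\beta=(b/2,0,\dots,0)$. Thus $m_\gamma(v)=4\cdot3^{-1/4}<3.04$, which proves the second inequality.

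Put $z=b|x_1|$ and $\rho=e^{-2z}$. Then
\[
 v^2\log v=z\sinh z\cosh z-v^2\log2+h,\qquad
 4h=\frac{(1+\rho)^2}\rho\log(1+\rho)+2z(1+\rho).
\]
Since $\E(z\sinh z\cosh z)=9\log3$, the deficit of $v$ equals $\frac52\log\frac{20}9-\E h$.

Taylor's formula gives $(1+\rho)^2\log(1+\rho)\ge\rho+\frac32\rho^2+\frac14\rho^3$ on $[0,1]$. Also $\E z=b\sqrt{2/\pi}$ and, by integration by parts, $\E(z\rho)=b\sqrt{2/\pi}-2b^2\,\E\rho$. Therefore
\[
 4\,\E h\ge1+4b\sqrt{2/\pi}-\big(4b^2-\tfrac32\big)\E\rho+\tfrac14\E\rho^2 .
\]
Here $4b\sqrt{2/\pi}>3.345$ and $4b^2-\frac32<2.8945$. As $2b>2.096$, the normal distribution function gives
\[
 \E\rho=18\,\gamma\{x_1>2b\}<18\cdot0.01805<0.325 .
\]
The standard lower bound for the Mills ratio gives $\E\rho^2\ge\sqrt{2/\pi}\,\frac{4b}{1+16b^2}>0.18$. Hence $\E h>0.862$. Since $\frac52\log\frac{20}9<1.9963$, the deficit is less than $1.1344$. Finally, $1.1344/1.96<0.579$.
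\end{proof}

\end{document}
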